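\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ {\sc Step #1}. #2.}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of a hydrodynamic limit]{A short proof of the hydrodynamic limit of a coupled Cucker--Smale system with internal variable relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Poyato and Soler derived the hydrodynamic limit of a kinetic thermomechanical Cucker--Smale equation driven by a background fluid, under both strong and weak relaxation of the internal variable $\theta$. We give a short, self-contained proof of their theorems. Since $v$ and $v/\theta$ point in the same direction, alignment cannot increase the mean speed, however $\theta$ is distributed. This separates the velocity estimates from the concentration of $\theta$, which is then needed only in mean square. The proof reduces to a few choices of test function and one compactness argument common to both regimes. For Lipschitz influence functions, it needs neither a smallness condition on the initial oscillation of $\theta$ nor a uniform bound on the initial position and velocity supports. Weakly singular influence functions are also covered.
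\end{abstract}

\maketitle

\section{Introduction}

A flock can agree on a direction of motion although none of its members is in command. The Cucker--Smale model \cite{CS07} and its kinetic and hydrodynamic versions \cite{HT08} explain this by a pairwise averaging of velocities. Agents may also carry a state that is not mechanical. In the thermomechanical Cucker--Smale (TCS) model of Ha and Ruggeri \cite{HR17}, this state is a positive internal variable $\theta$, and the agents compare their values of $v/\theta$ and $1/\theta$.

Kim, Poyato and Soler \cite{KPS21} studied a sparse TCS population immersed in a much larger one. After scaling, the density $f_\e(t,x,v,\theta)$ of the sparse population solves
\begin{equation}\label{kin}
\begin{aligned}
\partial_tf_\e+v\cdot\nabla_xf_\e&+\frac1\e\nabla_v\cdot\Big(\Big(F[f_\e]-\nabla W*\rho_\e+\frac{u^\infty}{\theta^\infty}-\frac v\theta\Big)f_\e\Big)\\
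&+\partial_\theta\Big(\Big(\frac1\e G[f_\e]+\kappa_\e\Big(\frac1\theta-\frac1{\theta^\infty}\Big)\Big)f_\e\Big)=0 .
\end{aligned}
\end{equation}
Here $\rho_\e=\int f_\e\,dv\,d\theta$, $W$ is an aggregation potential, and, with $z=(x,v,\theta)$,
\begin{align*}
F[f]&=\int\phi(x-x_*)\Big(\frac{v_*}{\theta_*}-\frac v\theta\Big)f(t,z_*)\,dz_*,\\
G[f]&=\int\zeta(x-x_*)\Big(\frac1\theta-\frac1{\theta_*}\Big)f(t,z_*)\,dz_* .
\end{align*}
The relaxation of the internal variable is called \emph{strong} if $\kappa_\e=1/\e$ and \emph{weak} if $\kappa_\e=1$. The large population is a fluid $(\bar\rho,\bar u,\bar e)$ of unit mass which obeys the hydrodynamic TCS equations \cite{HKMRZ18},
\begin{equation}\label{fluid}
\begin{aligned}
\partial_t\bar\rho+\nabla\cdot(\bar\rho\bar u)&=0,\\
\partial_t(\bar\rho\bar u)+\nabla\cdot(\bar\rho\bar u\otimes\bar u)&=\bar\rho\,\Big(\phi*\frac{\bar\rho\bar u}{\bar e}-\frac{\bar u}{\bar e}\,(\phi*\bar\rho)\Big),\\
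\partial_t(\bar\rho\bar e)+\nabla\cdot(\bar\rho\bar e\bar u)&=\bar\rho\,\Big(\frac{\zeta*\bar\rho}{\bar e}-\zeta*\frac{\bar\rho}{\bar e}\Big).
\end{aligned}
\end{equation}
It enters \eqref{kin} only through the averages
\[
\theta^\infty(t)=\Big(\int\frac{\bar\rho}{\bar e}\,dx\Big)^{-1},\qquad u^\infty(t)=\theta^\infty(t)\int\frac{\bar\rho\,\bar u}{\bar e}\,dx .
\]

Let $j_\e=\int vf_\e\,dv\,d\theta$. The main theorems of \cite{KPS21} assert that, along a subsequence,
\begin{equation}\label{conv}
\begin{aligned}
\rho_\e&\to\rho&&\text{in }C([0,T],\mathcal M(\R^d)\text{-narrow}),\\
j_\e&\overset{*}{\rightharpoonup}j&&\text{in }L^2_w(0,T;\mathcal M(\R^d)^d),
\end{aligned}
\end{equation}
and that the limit solves
\begin{equation}\label{lim}
\begin{aligned}
&\partial_t\rho+\nabla\cdot j=0,\qquad\rho(0)=\rho^0,\\
&j-\frac{\vartheta}{\theta^\infty}\,u^\infty\rho+\vartheta\,(\nabla W*\rho)\rho=\rho\,(\phi*j)-j\,(\phi*\rho).
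\end{aligned}
\end{equation}
Under strong relaxation $\vartheta=\theta^\infty$. Under weak relaxation $\vartheta$ is the solution of
\begin{equation}\label{ode}
\dot\vartheta=\frac1\vartheta-\frac1{\theta^\infty},\qquad\vartheta(0)=\theta_0 .
\end{equation}

These are limits of vanishing inertia. For models without an internal variable, such limits were obtained by Fetecau, Sun and Tan \cite{FST16}, who control the supports and a second-order fluctuation, and by Poyato and Soler \cite{PS17}, who use moments and weak compactness. Modulated energy estimates give rates when the limiting solution is regular \cite{CC21,C21}, and a stochastic version is treated in \cite{HLW26}. A different scaling of the TCS model, with strong local alignment, is studied in \cite{KHKS20}. For \eqref{kin} itself we know of no proof other than that of \cite{KPS21}.

The difficulty specific to \eqref{kin} is that alignment acts on $v/\theta$, and so it can produce kinetic energy. In \cite{KPS21} this production is absorbed by the drag, at the price of the compatibility condition
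\begin{equation}\label{compat}
\theta_M^0-\theta_m^0<\theta_m^2/\theta_M
\end{equation}
on the constants defined in Section \ref{sec:est}. That proof follows extremal characteristics to shrink the support in $\theta$ after an initial time layer. In the weak regime this requires bounds on the supports in $x$ and $v$ as well. A hierarchy of moments is then closed through the convergence of tensor products of measures.

We keep the general plan of \cite{KPS21,PS17}, namely a priori bounds, concentration and compactness, but we start from another estimate. Since $v$ and $v/\theta$ have the same direction, alignment does not increase $\int|v|f_\e\,dz$. This is the classical sign argument behind Kato's inequality and the $L^1$ theory of diffusion operators \cite{K72,BS73}. It bounds the first velocity moment regardless of the size of $\phi$ and of the oscillation of $\theta$. The energy production is controlled by the square of that moment, so it is a bounded source and need not be absorbed. It then suffices that $\theta$ concentrate in mean square, and one dissipation estimate serves both regimes. Finally, we move the alignment operator onto the test function. The velocity equation becomes linear in $j_\e$, with uniformly convergent coefficients.

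Section \ref{sec:est} contains the a priori estimates. Sections \ref{sec:strong} and \ref{sec:weak} prove \cite[Theorems 3.1 and 4.1]{KPS21}, without \eqref{compat} and without a uniform bound on the initial supports in $x$ and $v$. Section \ref{sec:sing} proves their weakly singular counterparts \cite[Theorems 3.2 and 4.2]{KPS21}. Statement numbers refer to the arXiv version of \cite{KPS21}. The singular aggregation potentials discussed there in remarks are not considered here.

\medskip
\noindent{\bf Notation}.

\noindent$\bullet$ {\it Variables}: The phase space is $\R^{2d}\times(0,\infty)$, and $w:=v/\theta$. We take $0<\e\le1$. Constants $C$ do not depend on $\e$ or $t$.

\noindent$\bullet$ {\it Averages}: For functions $h(z)$ and $k(z,z_*)$, which may depend on $t$, we put $\delta h:=h(z)-h(z_*)$ and
\[
\av h:=\int h\,f_\e(t,z)\,dz,\qquad\aav k:=\iint k\,f_\e(t,z)f_\e(t,z_*)\,dz\,dz_* .
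\]
Inside $\aav{\,\cdot\,}$, influence functions are evaluated at $x-x_*$.

\noindent$\bullet$ {\it Convergence}: The first line of \eqref{conv} means that $\int\varphi\,d\rho_\e(t)\to\int\varphi\,d\rho(t)$ uniformly in $t$, for each $\varphi\in C_b(\R^d)$. The second means convergence against every $\Psi\in L^2(0,T;C_0(\R^d)^d)$. The two equations in \eqref{lim} are tested in $C_c^1([0,T)\times\R^d)$ and $C_c^1((0,T)\times\R^d)$, respectively.

\noindent$\bullet$ {\it Distance}: $d_{BL}(\mu,\nu)$ is the supremum of $\int\varphi\,d(\mu-\nu)$ over all $1$-Lipschitz $\varphi$ with $|\varphi|\le1$. It metrizes narrow convergence of probability measures on $\R^d$ \cite[Theorem 11.3.3]{D02}.

\section{Weak formulation and a priori estimates}\label{sec:est}

The estimates of this section hold in both regimes. We fix $T>0$ and work under the following hypotheses, taken from \cite{KPS21}.
\begin{itemize}
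\item[(H1)] The functions $\phi,\zeta$ are nonnegative, radial and non-increasing, with $\phi(0)=\zeta(0)=1$. Moreover $\phi,\zeta,\nabla W\in W^{1,\infty}$.
\item[(H2)] The fluid $(\bar\rho,\bar u,\bar e)$ is a strong (Lipschitz) solution of \eqref{fluid} on $[0,T]$, with $0<\bar\theta_m\le\bar e\le\bar\theta_M$ and $|\bar u|\le\bar v_M$ on $\supp\bar\rho$.
\item[(H3)] The data $f_\e^0\in C_c^\infty$ are probability densities, $\rho_\e^0\overset{*}{\rightharpoonup}\rho^0$ in $\mathcal M(\R^d)$, and
\[
\int|x|f_\e^0\,dz\le M_0,\quad\int|v|^2f_\e^0\,dz\le E_0,\quad\supp_\theta f_\e^0\subset[\theta_m^0,\theta_M^0]\subset(0,\infty).
\]
\end{itemize}
Set $\theta_m:=\min\{\theta_m^0,\bar\theta_m\}$ and $\theta_M:=\max\{\theta_M^0,\bar\theta_M\}$. As in \cite{KPS21}, $f_\e$ is the strong solution of \eqref{kin} on $[0,T]$ with datum $f_\e^0$. It is transported by its characteristics $(X,V,\Theta)$. For fixed $\e$ it is thus supported in a compact subset of phase space, which justifies the test functions used below.

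All that we need to know about the fluid is
\begin{equation}\label{bg}
\theta^\infty\in C^1([0,T]),\quad u^\infty\in C([0,T]),\quad\theta_m\le\theta^\infty\le\theta_M,\quad|u^\infty|\le\bar v_M .
\end{equation}
The bounds hold because $\theta^\infty$ and $u^\infty$ are the means of $\bar e$ and $\bar u$ for the probability density $\theta^\infty\bar\rho/\bar e$. For the regularity, write the integrals defining them along the flow of $\bar u$, which transports $\bar\rho$. By \eqref{fluid}, the derivative of $\bar e$ along this flow is $(\zeta*\bar\rho)/\bar e-\zeta*(\bar\rho/\bar e)$. This is continuous in time and bounded by $1/\bar\theta_m$, so dominated convergence gives \eqref{bg}.

\subsection{Symmetrized weak formulation}
Put $g_\e:=u^\infty/\theta^\infty-\nabla W*\rho_\e$, so that $|g_\e|\le C$. Since $\phi$ is even, exchanging $z$ and $z_*$ gives, for all vector fields $a(z)$ and $b(z)$,
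\begin{equation}\label{sym}
\aav{\phi\,a\cdot\delta b}=\tfrac12\aav{\phi\,\delta a\cdot\delta b}=\aav{\phi\,\delta a\cdot b}.
\end{equation}
The same holds for $\zeta$. Testing \eqref{kin} with a $C^1$ function $h(t,x,v)$, we therefore get
\begin{equation}\label{V}
\e\frac d{dt}\av h=\e\av{\partial_th+v\cdot\nabla_xh}+\av{\nabla_vh\cdot(g_\e-w)}-\tfrac12\aav{\phi\,\delta(\nabla_vh)\cdot\delta w}.
\end{equation}
For a $C^1$ function $h(t,\theta)$ we get
\begin{equation}\label{T}
\frac d{dt}\av h=\av{\partial_th}-\kappa_\e\Big\langle\partial_\theta h\,\frac{\theta-\theta^\infty}{\theta\,\theta^\infty}\Big\rangle-\frac1{2\e}\Big\langle\!\!\Big\langle\zeta\,\frac{\delta(\partial_\theta h)\,\delta\theta}{\theta\,\theta_*}\Big\rangle\!\!\Big\rangle .
\end{equation}

\subsection{Control of the internal variable}

\begin{lemma}[Confinement and dissipation]\label{L:theta}
Assume {\rm(H1)--(H3)}. Then $\supp_\theta f_\e(t)\subset[\theta_m,\theta_M]$ for $t\in[0,T]$, and
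\begin{equation}\label{diss}
\kappa_\e\int_0^T\av{|\theta-\theta^\infty|^2}\,dt+\frac1\e\int_0^T\aav{\zeta\,|\delta\theta|^2}\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Take $h=(\theta-\theta_M)_+^2+(\theta_m-\theta)_+^2$ in \eqref{T}. By convexity $\delta(\partial_\theta h)\,\delta\theta\ge0$, and by \eqref{bg} $\partial_\theta h\,(\theta-\theta^\infty)\ge0$. Hence $\av h$ does not increase. It vanishes at $t=0$, and the confinement follows. The choice $h=\frac12(\theta-\theta^\infty)^2$ now gives
\[
\frac d{dt}\av h+\frac{\kappa_\e}{\theta_M^2}\av{|\theta-\theta^\infty|^2}+\frac1{2\e\theta_M^2}\aav{\zeta\,|\delta\theta|^2}\le-\dot\theta^\infty\av{\theta-\theta^\infty}\le C .
\]
Integration in time yields \eqref{diss}.
\end{proof}

\subsection{Moment estimates}
The next lemma is the key to the proof. Its constant does not depend on $\phi$ or $\zeta$.

\begin{lemma}[First moments]\label{L:first}
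Assume {\rm(H1)--(H3)}. Then $\av{|v|}+\av{|x|}\le C$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\omega=v/|v|$, with $\omega=0$ at $v=0$. Because $\theta>0$, we have $\omega\cdot w=|w|$, and so
\[
\delta\omega\cdot\delta w=(|w|-\omega_*\cdot w)+(|w_*|-\omega\cdot w_*)\ge0 .
\]
Take $h=(|v|^2+\eta^2)^{1/2}$ in the time-integrated form of \eqref{V} and let $\eta\to0$. Since $\nabla_vh\to\omega$ pointwise and boundedly, $\av{|v|}$ is absolutely continuous and, for a.e.\ $t$,
\[
\e\frac d{dt}\av{|v|}=\av{\omega\cdot g_\e}-\av{|w|}-\tfrac12\aav{\phi\,\delta\omega\cdot\delta w}\le C-\frac{\av{|v|}}{\theta_M}.
\]
Thus $\av{|v|}\le\max\{E_0^{1/2},C\theta_M\}$. Finally, $\dot X=V$ gives $\av{|x|}\le M_0+\int_0^T\av{|v|}\,dt$.
\end{proof}

\begin{lemma}[Kinetic energy]\label{L:second}
Assume {\rm(H1)--(H3)}. Then $\int_0^T\av{|v|^2}\,dt\le C$.
\end{lemma}

\begin{proof}
By \eqref{V} with $h=\frac12|v|^2$ and Lemma \ref{L:first},
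\begin{equation}\label{energy}
\frac\e2\frac d{dt}\av{|v|^2}+\frac{\av{|v|^2}}{\theta_M}+\tfrac12\aav{\phi\,\delta v\cdot\delta w}\le\av{v\cdot g_\e}\le C .
\end{equation}
Now $\delta v\cdot\delta w\ge-2|v||v_*|/\theta_m$ and $0\le\phi\le1$. The third term is therefore at least $-\av{|v|}^2/\theta_m\ge-C$, and we integrate in time.
\end{proof}

\section{Hydrodynamic limit in the strong relaxation regime}\label{sec:strong}

\begin{theorem}\label{T:strong}
Let $\kappa_\e=1/\e$ and assume {\rm(H1)--(H3)}. Then \eqref{conv} holds along a subsequence $\e\to0$, each $\rho(t)$ is a probability measure, and $(\rho,j)$ solves \eqref{lim} with $\vartheta=\theta^\infty$.
\end{theorem}

In this regime \eqref{diss} gives $\int_0^T\av{|\theta-\theta^\infty|^2}\,dt\le C\e$. The theorem is therefore a special case of the following statement, which also serves in Section \ref{sec:weak}.

\begin{proposition}[Closure]\label{P:closure}
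In either regime, assume {\rm(H1)--(H3)} and suppose that some $\vartheta\in C^1([0,T])$ satisfies
\begin{equation}\label{conc}
\lim_{\e\to0}\int_0^T\av{|\theta-\vartheta|^2}\,dt=0 .
\end{equation}
Then \eqref{conv} holds along a subsequence, each $\rho(t)$ is a probability measure, and $(\rho,j)$ solves \eqref{lim}. Moreover $j=\rho u$ for some $u\in L^2(\rho\,dt)$.
\end{proposition}

\begin{proof}
We first extract the limits and then identify the equation.

\step1{Compactness of the density}
By Lemma \ref{L:first}, all $\rho_\e(t)$ lie in a set $K$ of probability measures defined by $\int|x|\,d\mu\le C$, and $K$ is compact for $d_{BL}$ by Prokhorov's theorem. Since $\dot X=V$, we also have
\[
d_{BL}(\rho_\e(t),\rho_\e(s))\le\int_s^t\av{|v|}\,dt'\le C(t-s)\qquad(s\le t).
\]
The Arzel\`a--Ascoli theorem provides a subsequence and $\rho\in C([0,T];K)$ with
\begin{equation}\label{rho}
\sup_{t\in[0,T]}d_{BL}(\rho_\e(t),\rho(t))\to0,\qquad\rho(0)=\rho^0 .
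\end{equation}
For $\varphi\in C_b(\R^d)$, the map $\mu\mapsto\int\varphi\,d\mu$ is uniformly continuous on $K$. This gives the first line of \eqref{conv}.

\step2{Compactness of the current}
The $(t,x,v)$-marginals of $f_\e\,dz\,dt$ are tight by Lemma \ref{L:first}. Along a further subsequence they converge narrowly to a measure $\nu$, whose $(t,x)$-marginal is $\rho\,dt$. Let $u(t,x)$ be the conditional mean of $v$ given $(t,x)$ under $\nu$, and put $j=\rho u$. By Lemma \ref{L:second}, $\int|v|^2\,d\nu\le C$, so that $u\in L^2(\rho\,dt)$. The same lemma makes $|v|$ uniformly integrable. Hence, for every bounded continuous $\Psi(t,x)$,
\begin{equation}\label{j}
\int_0^T\av{\Psi\cdot v}\,dt\to\int\Psi\cdot v\,d\nu=\int_0^T\!\!\int\Psi\cdot j\,dt .
\end{equation}
The total variations of $j_\e(t)$ and $j(t)$ are bounded in $L^2(0,T)$, so the second line of \eqref{conv} follows by density. The linear equation $\partial_t\rho_\e+\nabla\cdot j_\e=0$ passes to the limit, together with its initial datum.

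\step3{The velocity equation}
Fix $\psi\in C_c^1((0,T)\times\R^d)^d$ and integrate \eqref{V} in time with $h=\vartheta(t)\,\psi(t,x)\cdot v$. Since $|\partial_th+v\cdot\nabla_xh|\le C(1+|v|^2)$, Lemma \ref{L:second} gives
\begin{equation}\label{balance}
\int_0^T\vartheta\,\av{\psi\cdot(w-g_\e)}\,dt+\frac12\int_0^T\vartheta\,\aav{\phi\,\delta\psi\cdot\delta w}\,dt=O(\e).
\end{equation}
By \eqref{sym}, the second term equals $\int_0^T\av{L_{\rho_\e}\psi\cdot\vartheta w}\,dt$, where
\[
L_\rho\psi(t,x):=\int\phi(x-y)\big(\psi(t,x)-\psi(t,y)\big)\,\rho(t,dy).
\]
Both this integrand and $\nabla W(x-y)$ are bounded and Lipschitz in $y$, uniformly in $(t,x)$. By \eqref{rho}, $L_{\rho_\e}\psi$ and $g_\e$ therefore converge uniformly to the bounded continuous functions $L_\rho\psi$ and $g:=u^\infty/\theta^\infty-\nabla W*\rho$. We may also replace $\vartheta w$ by $v$, because
\[
\int_0^T\av{|\vartheta w-v|}\,dt\le\frac1{\theta_m}\Big(\int_0^T\av{|\theta-\vartheta|^2}\,dt\Big)^{1/2}\Big(\int_0^T\av{|v|^2}\,dt\Big)^{1/2}\to0 .
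\]
So \eqref{rho} and \eqref{j} yield
\begin{align}
\int_0^T\vartheta\,\av{\psi\cdot(w-g_\e)}\,dt&\to\int_0^T\!\!\int\psi\cdot(j-\vartheta g\rho)\,dt,\label{drag}\\
\frac12\int_0^T\vartheta\,\aav{\phi\,\delta\psi\cdot\delta w}\,dt&\to\int_0^T\!\!\int L_\rho\psi\cdot j\,dt=:\mathcal A_\phi(\psi).\label{align}
\end{align}
By \eqref{balance}, these two limits add up to zero. By Fubini's theorem,
\[
\mathcal A_\phi(\psi)=\int_0^T\!\!\int\psi\cdot\big(j\,(\phi*\rho)-\rho\,(\phi*j)\big)\,dt ,
\]
and we have obtained the second equation of \eqref{lim}.
\end{proof}

\section{Hydrodynamic limit in the weak relaxation regime}\label{sec:weak}

Let now $\kappa_\e=1$. Concentration must come from the second term of \eqref{diss}, and the initial mean of $\theta$ is remembered in the limit. We add the hypothesis
\begin{itemize}
\item[(H4)] $\zeta>0$ on $\R^d$, and $\int\theta f_\e^0\,dz\to\theta_0$ as $\e\to0$.
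\end{itemize}
In \cite{KPS21} this convergence is assumed with a rate. Positivity of $\zeta$ is required there too, since the decay rate in \cite[Lemma 4.2]{KPS21} is given by a value of $\zeta$.

By \eqref{bg}, the interval $[\theta_m,\theta_M]$ is forward invariant for \eqref{ode}, and it contains $\theta_0$. The solution $\vartheta\in C^1([0,T])$ of \eqref{ode} therefore exists and takes its values in that interval.

\begin{lemma}[Concentration in mean square]\label{L:weak}
Let $\kappa_\e=1$ and assume {\rm(H1)--(H4)}. Then the solution $\vartheta$ of \eqref{ode} satisfies \eqref{conc}.
\end{lemma}

\begin{proof}
Put $m_\e:=\av\theta$. For $R>0$ let $\zeta_R:=\min_{|x|\le R}\zeta>0$. Distinguishing whether or not $|x-x_*|\le R$, we find
\[
2\av{|\theta-m_\e|^2}=\aav{|\delta\theta|^2}\le\frac1{\zeta_R}\aav{\zeta\,|\delta\theta|^2}+\frac{\theta_M^2}R\aav{|x-x_*|}.
\]
By \eqref{diss} and Lemma \ref{L:first}, the time integral of the right-hand side is at most $C\e/\zeta_R+C/R$. Letting $\e\to0$ and then $R\to\infty$ shows that $\int_0^T\av{|\theta-m_\e|^2}\,dt\to0$.

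Next, \eqref{T} with $h=\theta$ reads $\dot m_\e=\av{1/\theta}-1/\theta^\infty$. Subtracting \eqref{ode},
\[
\Big|\frac d{dt}(m_\e-\vartheta)\Big|=\Big|\Big\langle\frac1\theta-\frac1\vartheta\Big\rangle\Big|\le\frac1{\theta_m^2}\big(\av{|\theta-m_\e|}+|m_\e-\vartheta|\big).
\]
Gr\"onwall's lemma and (H4) give $m_\e\to\vartheta$ uniformly on $[0,T]$, and \eqref{conc} follows.
\end{proof}

Lemma \ref{L:weak} and Proposition \ref{P:closure} together prove the second main result.

\begin{theorem}\label{T:weak}
Let $\kappa_\e=1$ and assume {\rm(H1)--(H4)}. Then \eqref{conv} holds along a subsequence $\e\to0$, each $\rho(t)$ is a probability measure, and $(\rho,j,\vartheta)$ solves \eqref{lim}--\eqref{ode}.
\end{theorem}

\section{Weakly singular influence functions}\label{sec:sing}

Following \cite{KPS21}, we keep the background fluid and $W$, and we replace $\phi,\zeta$ in \eqref{kin} by
\[
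\phi_\e(x)=(\e^2+c_{\lambda_1}|x|^2)^{-\lambda_1/2},\qquad\zeta_\e(x)=(\e^2+c_{\lambda_2}|x|^2)^{-\lambda_2/2},
\]
where $c_\lambda=2^{2/\lambda}-1$, $0<\lambda_1\le1$ and $\lambda_2>0$. We assume (H1)--(H3) and, in the weak regime, the convergence in (H4). With $D_\e(t):=\diam\supp_\theta f_\e(t)$, we suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\kappa_\e=1/\e$;
\item[(b)] $\kappa_\e=1$ and $D_\e(0)^2\le C\e^{\lambda_1}$;
\item[(c)] $\kappa_\e=1$, $\lambda_1<1$, and the supports of the $f_\e^0$ lie in a fixed bounded set.
\end{itemize}
The singular limits of \cite{KPS21} are obtained under $\limsup_{\e\to0}D_\e(0)/\e<\theta_m^2/\theta_M$, which is more restrictive than (a) or (b). The printed statement of \cite[Theorem 4.2]{KPS21} refers to \eqref{compat} instead, apparently by a misprint. Case (c) covers that reading too.

Lemmas \ref{L:theta} and \ref{L:first} remain valid, since they use only that the kernels are even and nonnegative. So does Lemma \ref{L:weak}, since $\zeta_\e\ge\zeta_1>0$. We have to revisit only Lemma \ref{L:second} and the limit \eqref{align}.

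\subsection{A priori estimates}
In the next lemma we subtract a lower bound from the influence function, as in \cite[Section 2]{FST16}.

\begin{lemma}[Decay of the diameter]\label{L:diam}
Let $a\ge0$ be such that $\zeta_\e(x-x_*)\ge a$ for all $x,x_*\in\supp\rho_\e(t)$ and $t\in[t_0,t_1]$. Then
\[
D_\e(t_1)\le D_\e(t_0)\exp\big(-(\kappa_\e+a/\e)(t_1-t_0)/\theta_M^2\big).
\]
\end{lemma}

\begin{proof}
Let $\vartheta_-\le\vartheta_+$ be the solutions of
\[
\dot y=\kappa_\e\Big(\frac1y-\frac1{\theta^\infty}\Big)+\frac a\e\Big(\frac1y-\Big\langle\frac1\theta\Big\rangle\Big)
\]
that start at time $t_0$ from the minimum and the maximum of $\supp_\theta f_\e(t_0)$. They stay in $[\theta_m,\theta_M]$. Take $h=(\theta-\vartheta_+)_+^2$ in \eqref{T} and split $\zeta_\e=(\zeta_\e-a)+a$. The first part contributes a nonpositive term by convexity. The second contributes $\frac a\e\av{\partial_\theta h\,(1/\theta-\av{1/\theta})}$. Since $\partial_th=-\dot\vartheta_+\partial_\theta h$, we obtain
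\[
\frac d{dt}\av h\le\Big(\kappa_\e+\frac a\e\Big)\Big\langle\partial_\theta h\,\Big(\frac1\theta-\frac1{\vartheta_+}\Big)\Big\rangle\le0 .
\]
Thus $\theta\le\vartheta_+$ on $\supp f_\e(t)$, and likewise $\theta\ge\vartheta_-$. The difference $\vartheta_+-\vartheta_-$ decays at the rate $(\kappa_\e+a/\e)/(\vartheta_+\vartheta_-)$, which proves the claim.
\end{proof}

\begin{lemma}[Kinetic energy and its dissipation]\label{L:sing}
In each of the cases {\rm(a)--(c)},
\[
\int_0^T\big(\av{|v|^2}+\aav{\phi_\e|\delta w|^2}\big)\,dt\le C .
\]
\end{lemma}

\begin{proof}
If $|w|\le|w_*|$, the identity $\delta v=\theta_*\,\delta w+w\,\delta\theta$ and Young's inequality give
\[
\delta v\cdot\delta w\ge\frac{\theta_m}2|\delta w|^2-\frac{D_\e^2}{2\theta_m}|w||w_*| .
\]
By symmetry this holds for all pairs in the support. Insert it in \eqref{energy}, and use $\phi_\e\le\e^{-\lambda_1}$ and $\av{|w|}\le C$. After integration in time, it remains to bound
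\[
I_\e:=\e^{-\lambda_1}\int_0^TD_\e(t)^2\,dt .
\]
Lemma \ref{L:diam} with $a=0$ gives $I_\e\le C\e^{1-\lambda_1}\le C$ in case (a), and $I_\e\le T\e^{-\lambda_1}D_\e(0)^2\le C$ in case (b).

In case (c), along a characteristic we have, for a.e.\ $t$,
\[
\e\frac d{dt}|V|\le-\frac{|V|}{\theta_M}+\e^{-\lambda_1}\av{|w|}+C .
\]
Hence $|V|\le C\e^{-\lambda_1}$, and $\supp\rho_\e(t)$ stays in a fixed ball for $t\le\e^{\lambda_1}$. Apply Lemma \ref{L:diam} up to that time with some $a>0$ independent of $\e$, and afterwards with $a=0$. Since $\lambda_1<1$, this gives
\[
I_\e\le C+C\e^{-\lambda_1}\exp\big(-2a\,\e^{\lambda_1-1}/\theta_M^2\big)\le C .\qedhere
\]
\end{proof}

\subsection{The singular limit}
For $j=\rho u$ and an even kernel $\chi$, define
\[
\mathcal A_\chi(\psi):=\frac12\int_0^T\!\!\iint_{x\ne y}\chi(x-y)\big(\psi(x)-\psi(y)\big)\cdot\big(u(x)-u(y)\big)\,\rho(dx)\rho(dy)\,dt ,
\]
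where the time variable is omitted. For bounded $\chi$ this agrees with \eqref{align}, by symmetrization. For $\chi=\phi_0=(c_{\lambda_1}|x|^2)^{-\lambda_1/2}$ the integral converges absolutely, because $\phi_0(x-y)|\psi(x)-\psi(y)|$ is bounded. As in \cite{KPS21,PS17}, the distribution $j(\phi_0*\rho)-\rho(\phi_0*j)$ is defined to be $\mathcal A_{\phi_0}$.

\begin{theorem}\label{T:sing}
Under the assumptions of this section, the conclusions of Theorem \ref{T:strong} in case {\rm(a)}, and of Theorem \ref{T:weak} in cases {\rm(b)} and {\rm(c)}, hold with $\phi_0$ in place of $\phi$ in \eqref{lim}.
\end{theorem}

\begin{proof}
By Lemma \ref{L:sing}, the proof of Proposition \ref{P:closure} still gives \eqref{conv}, the continuity equation, \eqref{balance} with $\phi_\e$, and \eqref{drag}. It also gives \eqref{align} with any fixed even, bounded Lipschitz kernel in place of $\phi$. We truncate $\phi_\e$, as in \cite{MP18}, and control the remainder by the dissipation, an idea used in \cite{PS17}.

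For $N\ge1$ and $\e\ge0$ let $\phi_\e^N:=\min\{\phi_\e,N\}$. The function $s\mapsto\min\{s^{-\lambda_1/2},N\}$ is Lipschitz on $[0,\infty)$, so $\phi_\e^N$ converges uniformly to the bounded Lipschitz kernel $\phi_0^N$. Hence
\[
\frac12\int_0^T\vartheta\,\aav{\phi_\e^N\,\delta\psi\cdot\delta w}\,dt\to\mathcal A_{\phi_0^N}(\psi).
\]
Where $\phi_\e(x)>N$, we have $|x|^2\phi_\e(x)\le C\phi_\e(x)^{1-2/\lambda_1}\le C/N$. As $\psi$ is Lipschitz, Lemma \ref{L:sing} and the Cauchy--Schwarz inequality give
\[
\int_0^T\aav{(\phi_\e-\phi_\e^N)|\delta\psi||\delta w|}\,dt\le\frac C{\sqrt N}\int_0^T\aav{\phi_\e^{1/2}|\delta w|}\,dt\le\frac C{\sqrt N},
\]
with $C$ independent of $N$. Letting $\e\to0$ in \eqref{balance}, we obtain
\[
\Big|\int_0^T\!\!\int\psi\cdot(j-\vartheta g\rho)\,dt+\mathcal A_{\phi_0^N}(\psi)\Big|\le\frac C{\sqrt N}.
\]
By dominated convergence $\mathcal A_{\phi_0^N}(\psi)\to\mathcal A_{\phi_0}(\psi)$ as $N\to\infty$, and the proof is complete.
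\end{proof}

\end{document}
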